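\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\Res}{\operatorname*{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Binary forms with a vanishing self-transvectant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_m$ be the scheme of binary forms $f$ of degree $r$ such that
$(f,f)_{2m}=0$. It contains the osculating variety $T^{m-1}c_r$ of the
rational normal curve, whose points are the forms with a root of multiplicity
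at least $r-m+1$. For $m=2$ it is classical that the only other solutions are
the tetrahedral, octahedral and icosahedral forms. We prove that, for every
$m$, other solutions occur in only finitely many degrees. Thus a single
irreducible module of quadrics cuts out the osculating variety when $r$ is
large. If $2r-2m+1$ is prime, we show that other solutions exist exactly when
$r\le4m-4$, and that they form a smooth variety of the expected dimension.
The proof of the first result treats $r$ as a complex parameter in a
non-linear differential equation. A count of poles shows that a polynomial
solution of large degree satisfies a second equation of lower order, and the
monodromy near $r=2m-1$ shows that only the osculating forms can do so.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$ unless another is named. Denote by
$c_r\subset\PP S^r(\C^2)$ the rational normal curve and by $T^pc_r$ its
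$p$-osculating variety. For $p<r$ this is the irreducible variety, of
dimension $p+1$, of binary forms of degree $r$ having a root of multiplicity
at least $r-p$. Fix integers $m\ge2$ and $r\ge2m$, and let
\[
 M_m=\{[f]:(f,f)_{2m}=0\}\subset\PP S^r(\C^2)
\]
be the scheme defined by the $2r-4m+1$ coefficients of the $2m$-th
transvectant. These quadrics span an irreducible $SL_2$-module, and
$T^{m-1}c_r\subseteq M_m$. The problem is to decide which other forms lie
on $M_m$.

For the Hessian, which would be the case $m=1$, there are none. For $m=2$ the
answer goes back to Wedekind and Gordan \cite{Wedekind,Gordan}: the other
solutions are the forms whose roots are the vertices of a regular
tetrahedron, octahedron or icosahedron, so $r=4$, $6$ or $12$. Their orbit
closures are the threefolds that appear in \cite{MukaiUmemura}. For general
$m$, Weyman showed that the transvectants $(f,f)_{2j}$ with $j\ge m$, taken
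all together, cut out $T^{m-1}c_r$ when $r>4m-4$
\cite[Theorem~2.15]{Weyman}; see also \cite[\S2]{Massri2026a}. For a single
transvectant, Massri proved that $m\le\dim M_m<2m$ and computed the dimension
and degree for $r\le13$ \cite{Massri2013}. He later showed that $M_m$ is a
complete intersection when $m-1\ge\binom{r-2m+1}{2}$
\cite[Corollary~6.2]{Massri2026b}. To our knowledge, there was no $m\ge3$ for
which the dimension or the components of $M_m$ were known in large degree.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there is an integer $r_0(m)$ with the following property.
A non-zero binary form $f$ of degree $r>r_0(m)$ satisfies $(f,f)_{2m}=0$ if
and only if it has a root of multiplicity at least $r-m+1$. Moreover, for
$r>r_0(m)$ the scheme $M_m$ is irreducible of dimension $m$ and generically
reduced.
\end{theorem}

Our proof does not give a value for $r_0(m)$, and we do not list the
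exceptional degrees. They include $2m\le r\le4m-4$ and $r=4m-2$
(Lemma~\ref{lem:trinomial}), and there are sporadic ones. For example, the
form of degree $20$ whose roots are the vertices of a regular dodecahedron
lies on $M_3$, because the binary icosahedral group has no invariant of
degree $28$. Under an arithmetic hypothesis we obtain the exact threshold, and
we describe $M_m$ on both sides of it.

\begin{theorem}\label{thm:prime}
Let $m\ge2$ and $r\ge2m$, and assume that $2r-2m+1$ is prime. If $r>4m-4$,
the support of $M_m$ is $T^{m-1}c_r$. If $r\le4m-4$, then
$M_m\setminus T^{m-1}c_r$ is non-empty and smooth of pure dimension $4m-r-1$.
Hence
\[
 \dim M_m=\max(m,\,4m-r-1),
\]
and the $2r-4m+1$ quadrics form a regular sequence exactly when $r\le3m-1$.
For $r<3m-1$ the scheme $M_m$ is normal and integral. For $r=3m-1$ it is
reduced, and it is reducible unless $m=2$.
\end{theorem}

Primality cannot be omitted: for $(m,r)=(3,10)$ one has $\dim M_m=5$
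\cite[Example~14]{Massri2013}.

The proof of Theorem~\ref{thm:main} is analytic. In an affine coordinate,
$(f,f)_{2m}=0$ is a differential equation of order $2m$ whose coefficients
are rational in $r$. When $r$ is large, the expansion of a solution at a root
depends on few parameters. Linear algebra then produces a covariant of bounded
weight and order less than $2m$ which has no poles at the roots, and which
must therefore vanish. This is the auxiliary polynomial method of Siegel and
Stepanov. The complex numbers $r$ for which such a covariant vanishes on a
non-osculating local solution form a constructible set. If it were infinite,
it would accumulate at $r=2m-1$, where the equation becomes $f^{(2m)}=0$. The
limits of these solutions would lie in a proper subvariety of the space of
forms of degree $2m-1$. We show that, on the contrary, their monodromy moves
the limits in every direction. The use of monodromy to exclude algebraic
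relations is familiar from the work of Ziglin and from differential Galois
theory \cite{Ziglin,CasaleWeil}, although no result of that theory is needed
here.

Theorem~\ref{thm:prime} comes from a second special value, $r=m-\frac12$,
which is reached by reduction modulo $2r-2m+1$. There $f^2$ becomes a lacunary
polynomial, and we differentiate it in the manner of R\'edei \cite{Redei}.
Reduction modulo a prime adapted to the degree was used for the Casas-Alvero
problem in \cite{BLSW}.

Section~\ref{sec:complements} contains two complements. For all $r\le5m/2$,
with no primality assumption, $M_m$ is a complete intersection. Also,
Theorem~\ref{thm:main} extends to forms in any number of variables.

\section{The transvectant as a differential equation}\label{sec:ode}

From now on
\[
 n=2m-1\ge3 .
\]
Let $V_d$ be the space of polynomials in $z$ of degree at most $d$. We
identify it with the space of binary forms of degree $d$, so a polynomial of
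degree $e<d$ has a root of multiplicity $d-e$ at infinity. We write
$[x]_s=x(x-1)\cdots(x-s+1)$.

Put $\Omega=\C\setminus\{0,1,\ldots,n-1\}$. For $r\in\Omega$ define
$\beta_0(r)=\beta_{2m}(r)=1$ and
\begin{equation}\label{eq:beta}
 \beta_s(r)=(-1)^s\binom{2m}{s}\prod_{t=0}^{s-1}\frac{r-n+t}{r-t},
 \qquad 1\le s\le n,
\end{equation}
and set
\[
 D_r(f,g)=\sum_{s=0}^{2m}\beta_s(r)\,f^{(s)}g^{(2m-s)} .
\]
If $r\ge2m$ is an integer and $f,g\in V_r$, the classical expression for
$(f,g)_{2m}$ in an affine coordinate \cite[Chapter~5]{Olver} is a non-zero
multiple of
\[
 \sum_{s=0}^{2m}(-1)^s\binom{2m}{s}[r-s]_{2m-s}[r-2m+s]_s\,
 f^{(s)}g^{(2m-s)}=[r]_{2m}\,D_r(f,g).
\]
In particular, $D_r$ is symmetric, it maps $V_r\times V_r$ to $V_{2r-4m}$,
and $M_m$ is defined by $D_r(f,f)=0$.

For $\sigma\in GL_2$ with second row $(\gamma,\delta)$, write
\[
 (f|_r\sigma)(z)=(\gamma z+\delta)^rf(\sigma z),
\]
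with any branch of the power. Then
\begin{equation}\label{eq:covariance}
 D_r(f|_r\sigma,f|_r\sigma)=(\det\sigma)^{2m}\,D_r(f,f)|_{2r-4m}\sigma
\end{equation}
for every $r\in\Omega$ and every holomorphic germ $f$. Indeed, this is an
identity in the $2m$-jet of $f$. It holds for integers $r\ge2m$ by the
equivariance of the transvectant, and both sides are rational in $r$ after
division by $(\gamma z+\delta)^{2r}$.

A \emph{solution of weight $r$} will be a holomorphic germ $f$ at a point
$x\in\C$ with $f(x)\ne0$ and $D_r(f,f)=0$. We call it \emph{osculating} if
\[
 f=(\gamma z+\delta)^{r-m+1}p(z),\qquad p\in V_{m-1},\quad
 (\gamma,\delta)\ne(0,0).
\]
Such functions are the transforms under $GL_2$ of the elements of $V_{m-1}$.
They all satisfy the equation, since each term of $D_r(p,p)$ contains a
derivative of order at least $m$. If $r\ge2m$ is an integer, a form $f\in V_r$
is osculating exactly when $[f]\in T^{m-1}c_r$.

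Two weights are special. At $r=n/2$ the product in \eqref{eq:beta} equals
$(-1)^s$, so
\begin{equation}\label{eq:half}
 D_{n/2}(f,g)=(fg)^{(2m)} .
\end{equation}
At $r=n$ all the coefficients \eqref{eq:beta} vanish. Thus, with $r=n+\eta$,
the equation reads
\[
 f\,f^{(n+1)}=\eta\,P_r(f),
\]
where $P_r(f)$ is a quadratic form in $f',\ldots,f^{(n)}$ whose coefficients
are regular on $\Omega$. A solution at $x$ is determined by its Taylor
polynomial
\[
 J_xf=\sum_{s=0}^nf^{(s)}(x)\frac{(z-x)^s}{s!}\in V_n ,
\]
which can be any polynomial not vanishing at $x$. As $x$ varies,
$\psi=J_xf$ satisfies
\begin{equation}\label{eq:slow}
 \frac{d\psi}{dx}
 =\eta\,\frac{P_r(\psi)(x)}{\psi(x)}\,\frac{(z-x)^n}{n!}.
\end{equation}
The holomorphic dependence of solutions on parameters now gives a fact that
we shall use repeatedly.

\begin{lemma}\label{lem:continuation}
Let $\phi\in V_n$ have no root on a given path, or closed disc, in $\C$, and
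fix a base point on it. For $(\eta,\psi)$ close to $(0,\phi)$, the solution of
weight $n+\eta$ with Taylor polynomial $\psi$ at the base point continues,
without zeros, along the path or over the disc. Its Taylor polynomials depend
holomorphically on $(\eta,\psi)$, and they equal $\psi$ when $\eta=0$.
\end{lemma}

For integers $i,j\ge0$ one has $D_r(z^i,z^j)=d_r(i,j)\,z^{i+j-2m}$, where
\[
 d_r(i,j)=\sum_{s=0}^{2m}\beta_s(r)\,[i]_s[j]_{2m-s}.
\]

\begin{lemma}\label{lem:indicial}
If $i+j<2m$, then $d_r(i,j)=0$. If $i+j\ge2m$, then $d_r(i,j)$ is a non-zero
rational function of $r$. For an integer $r\ge2m$, one has $d_r(a,a)\ne0$
whenever $m\le a\le r-m$. Consequently, every root of a form in
$M_m\setminus T^{m-1}c_r$ has multiplicity less than $m$.
\end{lemma}

\begin{proof}
The first assertion is clear. The second follows from \eqref{eq:half}, which
gives $d_{n/2}(i,j)=[i+j]_{2m}$. The polynomial $a\mapsto d_r(a,a)$ has degree
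at most $2m$, and it is not zero because $d_r(m,m)=\beta_m(r)(m!)^2$. It
vanishes at the $2m$ integers $0,\ldots,m-1$ and $r-m+1,\ldots,r$, for which
$z^a$ is osculating. So it has no other zero. Finally, if $[f]\in M_m$ has a
root of multiplicity $a$, move this root to the origin. The lowest term of
$D_r(f,f)$ shows that $d_r(a,a)=0$.
\end{proof}

The following examples show that $r_0(m)\ge4m-2$.

\begin{lemma}\label{lem:trinomial}
If $2m\le r\le4m-4$ or $r=4m-2$, then $M_m$ has a point outside $T^{m-1}c_r$.
\end{lemma}

\begin{proof}
Put $b=\lfloor r/2\rfloor$ and $f=1+\lambda z^b+z^{2b}$. The hypothesis gives
$b<2m$ and $3b>2r-2m$. Since $D_r$ takes values in $V_{2r-4m}$, it follows
that
\[
 D_r(f,f)=\bigl(2d_r(0,2b)+\lambda^2d_r(b,b)\bigr)z^{2b-2m}.
\]
By Lemma~\ref{lem:indicial}, this vanishes for some $\lambda$. The roots of
$f$ have multiplicity at most $2$, whereas $r-m+1\ge3$.
\end{proof}

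\section{The auxiliary covariant}\label{sec:aux}

Let $r\in\Omega$ and let $f$ be a germ at $x$ with $f(x)\ne0$. There is a
unique $\kappa$, namely $\kappa=-f'(x)/(rf(x))$, for which the series
\begin{equation}\label{eq:normalized}
 \frac{(1+\kappa t)^r}{f(x)}\,f\Bigl(x+\frac{t}{1+\kappa t}\Bigr)
 =1+\sum_{i\ge2}u_i(f)(x)\,t^i
\end{equation}
has no linear term. The coefficient $u_i(f)$ is a polynomial in
$f'/f,\ldots,f^{(i)}/f$ with coefficients in $\Q[r,r^{-1}]$. It has weight $i$
if $f^{(s)}/f$ is given weight $s$. Up to normalization, the $u_i$ are the
classical associated forms of $f$.

The maps $t\mapsto x+t/(1+\kappa t)$ are all the M\"obius maps that send $0$
to $x$ with derivative $1$. By the uniqueness of $\kappa$, the series
\eqref{eq:normalized} for $f|_r\sigma$ at $x$ is therefore obtained from the
series for $f$ at $\sigma x$ by substituting $\sigma'(x)t$ for $t$. Let
\[
 R=\C[u_2,\ldots,u_n],\qquad \deg u_i=i .
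\]
For $Q\in R_N$ write $Q(f)=Q(u_2(f),\ldots,u_n(f))$, the weight $r$ being
understood. We have shown that
\begin{equation}\label{eq:differential}
 Q(f|_r\sigma)=(\sigma')^N\,Q(f)\circ\sigma .
\end{equation}
Thus, if $r$ is a positive integer and $0\ne f\in V_r$, then $Q(f)\,dz^N$ is a
meromorphic $N$-differential on $\PP^1$ whose poles lie among the roots
of~$f$.

\begin{proposition}\label{prop:aux}
There is an integer $N\ge1$, depending only on $m$, with the following
property. For every sufficiently large integer $r$, some non-zero $Q\in R_N$
satisfies $Q(f)=0$ for all $[f]\in M_m\setminus T^{m-1}c_r$.
\end{proposition}

\begin{proof}
The dimension of $R_N$ is the number of partitions of $N$ into parts
$2,\ldots,n$, which is asymptotic to $N^{n-2}/((n-2)!\,n!)$. Fix $N$ with
\[
 \dim R_N>(m-1)N^{n-3}.
\]
By Lemma~\ref{lem:indicial}, for all large $r$ we have
\begin{equation}\label{eq:nonresonance}
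 d_r(a,a+j)\ne0\qquad\text{for }1\le a<m,\quad n-2a<j<N .
\end{equation}
Fix such an $r$.

Let $[f]\in M_m\setminus T^{m-1}c_r$ have a root of multiplicity $a$. Then
$a<m$. Move the root to the origin and rescale, so that
$f=z^a(1+e_1z+e_2z^2+\cdots)$. The map $z\mapsto z/(1+\kappa z)$ adds
$(r-a)\kappa$ to $e_1$, so we may also assume that $e_1=0$. The equation
$D_r(f,f)=0$ gives
\[
 2d_r(a,a+j)\,e_j=-\sum_{0<i<j}d_r(a+i,a+j-i)\,e_ie_{j-i},\qquad j\ge1 .
\]
Give $e_i$ weight $i$. By \eqref{eq:nonresonance} and induction, each $e_j$
with $j<N$ is a polynomial of weight $j$ in $e_2,\ldots,e_{n-2a}$. This
polynomial depends on $r$ and $a$, but not on $f$.

The coefficient of $z^j$ in $z^sf^{(s)}/f$ is a polynomial of weight $j$ in
the $e_i$. Hence, for $Q\in R_N$,
\[
 z^NQ(f)=\sum_{j<N}Q_{a,j}(e_2,\ldots,e_{n-2a})\,z^j+O(z^N),
\]
where $Q_{a,j}$ is a polynomial of weight $j$ that depends linearly on $Q$ and
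does not depend on $f$. There are at most $n-3$ variables, hence at most
$N^{n-3}$ monomials of weight less than $N$. The vanishing of all the
$Q_{a,j}$ thus imposes at most $(m-1)N^{n-3}$ linear conditions on $R_N$. Let
$Q\ne0$ satisfy them. By \eqref{eq:differential}, the differential
$Q(f)\,dz^N$ is holomorphic at every root of $f$. It is then holomorphic on
$\PP^1$, and so it is zero.
\end{proof}

\section{The limit set}\label{sec:limit}

Sections~\ref{sec:limit} and~\ref{sec:monodromy} prove the following statement
about local solutions.

\begin{theorem}\label{thm:rigidity}
Fix $N\ge1$. Let $\mathcal E\subset\Omega$ be the set of weights $r$ for which
there are a non-osculating solution $f$ of weight $r$ and a non-zero
$Q\in R_N$ with $Q(f)=0$. Then $\mathcal E$ is finite.
\end{theorem}

We first note that $\mathcal E$ is constructible. After a translation and a
rescaling, a solution is given by $\psi=J_0f$ with $\psi(0)=1$. All its Taylor
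coefficients are regular functions of $(r,\psi)$. Thus $Q(f)=0$ is a Zariski
closed condition on $(r,[Q],\psi)$. The pairs $(r,\psi)$ that give osculating
solutions form the image of the morphism
\[
 (r,\gamma,p)\longmapsto\Bigl(r,\,J_0\bigl((1+\gamma z)^{r-m+1}p\bigr)\Bigr),
 \qquad p\in V_{m-1},\quad p(0)=1 .
\]
The claim follows from Chevalley's theorem.

Suppose, from here until the end of Section~\ref{sec:monodromy}, that
$\mathcal E$ is infinite. Its complement is then finite, so $\mathcal E$
contains $r_k=n+\eta_k$, with $\eta_k=1/k$, for all large $k$. Choose
corresponding polynomials $Q_k\in R_N$ of norm one. Passing to a subsequence,
we may assume that $Q_k\to Q\ne0$.

Let $\mathcal S_k$ be the set of all non-osculating solutions $f$ of weight
$r_k$ with $Q_k(f)=0$. It is non-empty. It is stable under analytic
continuation and multiplication by non-zero constants, and also under $GL_2$,
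by \eqref{eq:covariance} and \eqref{eq:differential}. Define
$Z\subset V_n\setminus\{0\}$ as follows: $\phi\in Z$ if there are a point $x$
with $\phi(x)\ne0$ and germs $f_k\in\mathcal S_k$ at $x$ such that
$J_xf_k\to\phi$ along a subsequence. By Lemma~\ref{lem:continuation}, if this
holds at one point where $\phi$ does not vanish, it holds at all such points.

\begin{lemma}\label{lem:Z}
The set $Z$ is non-empty and closed in $V_n\setminus\{0\}$ for the usual
topology. It is stable under $GL_2$, and it is not Zariski dense in $V_n$.
\end{lemma}

\begin{proof}
Take $f_k\in\mathcal S_k$ at the origin with $f_k(0)=1$. If $\rho_k\to0$ fast
enough, the Taylor polynomials of $f_k(\rho_kz)$ tend to $1$. Hence $1\in Z$.
Closedness follows by a diagonal argument. Given $\phi\in Z$ and $\sigma$,
choose the base point $x$ so that $y=\sigma^{-1}x$ is finite. With a fixed
branch of the logarithm, $J_y(f_k|_{r_k}\sigma)\to\phi|_n\sigma$. This proves
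stability.

Every $\phi\in Z$ satisfies $Q(\phi)=0$ in weight $n$. So $Z$ lies in the zero
set of the polynomial function $\phi\mapsto(\phi^NQ(\phi))(0)$. This function
is not zero, since its value at $1+e_2z^2+\cdots+e_nz^n$ is
$Q(e_2,\ldots,e_n)$.
\end{proof}

The limits of osculating solutions have a root of multiplicity at least $m$.
The next lemma says that a non-osculating solution cannot remain close to them
at all scales.

\begin{lemma}\label{lem:stable}
The set $Z$ contains a form all of whose roots in $\PP^1$ have multiplicity
less than $m$.
\end{lemma}

\begin{proof}
Choose $\phi\in Z$ whose largest multiplicity $b$ is as small as possible.
Suppose that $b\ge m$, and put $a=n-b\le m-1$. Move a root of multiplicity $b$
to the origin and let $\rho\to0$ in $\rho^{-b}\phi(\rho z)$. By
Lemma~\ref{lem:Z}, we get $z^b\in Z$.

For $w=(y,g_1,\ldots,g_a)\in\C^{a+1}$ small and $q\in V_{b-2}$, consider near
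$z=1$ the function
\[
 h_{\eta,w,q}(z)=(z-y)^{b+\eta}G(z-y)+q(z-y),
 \qquad G=1+g_1z+\cdots+g_az^a .
\]
At $(\eta,w,q)=0$, its partial derivatives in $w$ and $q$ form, together with
$z^b$, a basis of $V_n$. So for small $\eta$ the map
$(w,q)\mapsto[J_1h_{\eta,w,q}]$ is a chart of $\PP V_n$ near $[z^b]$, and this
chart depends holomorphically on $\eta$. If $q=0$, then $h_{\eta,w,q}$ is an
osculating solution of weight $r=n+\eta$, because $b+\eta=r-a$.

Given $(w,q)$, let $f$ be the solution of weight $n+\eta$ with
$J_1f=J_1h_{\eta,w,q}$. Continue it along the segment from $1$ to $y+\frac12$.
Then $f(y+z/2)$ is a solution at $z=1$. Let $(\tilde w,\tilde q)$ be the
coordinates of its Taylor polynomial. By Lemma~\ref{lem:continuation}, the
pair $(\tilde w,\tilde q)$ is a holomorphic function of $(\eta,w,q)$ near the
origin. If $\eta=0$ or $q=0$, then $f=h_{\eta,w,q}$, and therefore
\[
 \tilde w=(0,\,2^{-1}g_1,\ldots,2^{-a}g_a),\qquad \tilde q=2^bq(z/2).
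\]
In general, $\tilde w$ differs from this value by $O(|\eta|)$ and $\tilde q$
differs by $O(|\eta|\,\|q\|)$, where $\|\cdot\|$ is the largest absolute value
of a coefficient. The map $q\mapsto2^bq(z/2)$ multiplies the coefficients by
factors between $4$ and $2^b$. Fix a small $\varepsilon>0$. For all
sufficiently small $\eta$, the conditions $\|w\|,\|q\|\le\varepsilon$ then
imply
\begin{equation}\label{eq:expansion}
 \|\tilde w\|\le\varepsilon,\qquad
 2\|q\|\le\|\tilde q\|\le2^{b+1}\|q\| .
\end{equation}

Take $f_k\in\mathcal S_k$ with $J_1f_k\to z^b$. Their coordinates tend to
zero, and $q\ne0$ because $f_k$ is not osculating. The operation above
preserves $\mathcal S_k$. By \eqref{eq:expansion}, repeating it leads to an
element of $\mathcal S_k$ with
\[
 \|w\|\le\varepsilon,\qquad
 2^{-b-1}\varepsilon\le\|q\|\le\varepsilon .
\]
Along a subsequence these coordinates converge. Hence $Z$ contains a
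polynomial $\psi=h_{0,w,q}$ with $\|w\|\le\varepsilon$ and
$0<\|q\|\le\varepsilon$.

If $\varepsilon$ was chosen small enough, $\psi$ has $b$ roots near the origin
and $a<b$ roots near infinity. Also $y$ is the only root of $\psi^{(b-1)}$
near the origin. A root of multiplicity at least $b$ would thus be equal to
$y$, which would force $q=0$. So all the roots of $\psi$ have multiplicity
less than $b$. This contradicts the choice of $b$.
\end{proof}

\section{The monodromy}\label{sec:monodromy}

Let $\phi\in V_n$ have degree exactly $n$, with distinct roots
$x_1,\ldots,x_t$ of multiplicities $a_1,\ldots,a_t$. Set
\[
 v_i=\Res_{x=x_i}\frac{P_n(\phi)(x)}{\phi(x)}\,\frac{(z-x)^n}{n!}\,dx
 \ \in V_n .
\]
The pole has order at most $a_i$, so
\begin{equation}\label{eq:divisible}
 (z-x_i)^{n+1-a_i}\ \text{ divides }\ v_i .
\end{equation}

\begin{lemma}\label{lem:monodromy}
One has $v_1+\cdots+v_t=\phi$. If $\phi\in Z$, then for each $i$ there is a
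real analytic arc in $Z$ that starts at $\phi$ with velocity $2\pi\ii\,v_i$.
When $a_i=1$, this arc lies on the line $\phi+\C\,(z-x_i)^n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a positively oriented circle avoiding the roots of $\phi$,
with base point $x_0$. Continuation along $\Gamma$ in weight $n+\eta$ defines
a map $\mu_\eta$ on Taylor polynomials at $x_0$. By \eqref{eq:slow} and
Lemma~\ref{lem:continuation}, uniformly for $\psi$ near $\phi$,
\begin{equation}\label{eq:monodromy}
 \mu_\eta(\psi)=\psi+2\pi\ii\,\eta\,v_\Gamma(\psi)+O(\eta^2),
\end{equation}
where $v_\Gamma$ is the holomorphic vector field
\[
 v_\Gamma(\psi)=\frac1{2\pi\ii}\oint_\Gamma
 \frac{P_n(\psi)(x)}{\psi(x)}\,\frac{(z-x)^n}{n!}\,dx .
\]

First let $\Gamma$ be centred at the origin and enclose all the roots. Let $f$
be the solution of weight $r=n+\eta$ with $J_{x_0}f=\phi$. The Taylor
polynomial at $1/x_0$ of the solution $\tilde f=z^rf(1/z)$ tends to
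$z^n\phi(1/z)$ as $\eta\to0$. The latter has no root on the disc
$|z|\le1/|x_0|$. So for small $\eta$ the function $\tilde f$ is holomorphic on
this disc, and continuation along $\Gamma$ multiplies $f$ by
$e^{2\pi\ii\eta}$. Comparison with \eqref{eq:monodromy} gives
$\sum v_i=v_\Gamma(\phi)=\phi$.

Now let $\phi\in Z$ and let $\Gamma$ be a small circle around $x_i$. Choose
$f_k\in\mathcal S_k$ with $\psi_k=J_{x_0}f_k\to\phi$. By
\eqref{eq:monodromy}, iteration of $\mu_{\eta_k}$ is Euler's method for the
field $2\pi\ii\,v_\Gamma$, with step $\eta_k$ and error $O(\eta_k^2)$ at each
step. For small $\tau\ge0$, the iterates
\[
 \mu_{\eta_k}^{\lfloor\tau/\eta_k\rfloor}(\psi_k)
\]
therefore converge to the point $\phi_\tau$ reached at time $\tau$ by the
integral curve through $\phi$. These iterates are Taylor polynomials of
elements of $\mathcal S_k$, so $\phi_\tau\in Z$.

Finally, suppose that $a_i=1$. For small $\lambda$, the only root of
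$\phi+\lambda(z-x_i)^n$ inside $\Gamma$ is the simple root $x_i$. Thus
$v_\Gamma$ is a multiple of $(z-x_i)^n$ at these points, and the integral
curve stays on the line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $\overline Z$ be the Zariski closure of $Z$ in $V_n$. By
Lemma~\ref{lem:stable}, it has an irreducible component $W$ whose general
member has only roots of multiplicity less than $m$. Since $GL_2$ is
connected, $W$ is $GL_2$-stable. We shall prove that $W=V_n$, which
contradicts Lemma~\ref{lem:Z}.

The set $Z\cap W$ is Zariski dense in $W$. So we can choose $\phi\in Z$ in any
prescribed dense Zariski open subset of $W$. We always take $\phi$ to be a
smooth point of $\overline Z$, of degree $n$, with the multiplicities
$a_1\ge\cdots\ge a_t$ of a general member of $W$. By
Lemma~\ref{lem:monodromy}, each $v_i$ then belongs to the tangent space
$T_\phi W$.

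We claim that $a_1=1$. Near $\phi$, the members of $W$ have $t$ distinct
roots, with constant multiplicities, and these roots vary holomorphically.
Every vector of $T_\phi W$ is therefore divisible by
$\prod_j(z-x_j)^{a_j-1}$. Suppose that $a_1\ge2$. If $i\ne1$ and $v_i\ne0$,
then \eqref{eq:divisible} and $\deg v_i\le n$ give
\[
 \sum_{j\ne i}(a_j-1)\le a_i-1 .
\]
This forces $a_i=a_1$ and $a_j=1$ for $j\ne1,i$. It also shows that $v_i$
vanishes at $x_1$ to order exactly $a_1-1$. In particular, there is at most
one such index $i$. On the other hand, $v_1$ vanishes at $x_1$ to order at
least $2m-a_1>a_1$. So the order of $\sum v_j$ at $x_1$ is either $a_1-1$ or
greater than $a_1$. This is impossible, since $\sum v_j=\phi$. The claim
follows.

Thus $\phi$ has $n$ simple roots. Some $v_i$ is non-zero, and by
Lemma~\ref{lem:monodromy} the variety $W$ contains an arc of the line
$\phi+\C\,(z-x_i)^n$. It then contains the whole line. Moving $x_i$ to
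infinity, we find a monic polynomial $\psi$ of degree $n-1$ such that
$\psi+\C\subset W$. Hence $\rho^{1-n}\psi(\rho z)-1\in W$ for all $\rho\ne0$.
Letting $\rho\to\infty$ gives
\[
 \phi_0=z^{n-1}-1\in W .
\]

By Lemma~\ref{lem:monodromy}, \eqref{eq:divisible} and a change of
coordinates, every form $\phi\in V_n$ with distinct linear factors
$L_1,\ldots,L_n$ can be written as $\sum\lambda_iL_i^n$. The expression is
unique, because the powers $L_i^n$ are linearly independent. When $\phi$ has
degree $n$, its terms are the $v_i$. Consider the condition that
\begin{equation}\label{eq:basis}
 \lambda_1L_1^n,\ \ldots,\ \lambda_nL_n^n,\ \ z^2\phi'-nz\phi
\end{equation}
form a basis of $V_n$. It is Zariski open on the set of forms with distinct
roots. We check it at $\phi_0$. Here
\[
 \phi_0=-\frac{n+1}{n}\cdot1
 -\frac1{n(n-1)}\sum_{\zeta^{n-1}=1}\zeta^{-1}(z-\zeta)^n,
\]
where $1$ is the power belonging to the root at infinity. All $n$ terms are
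non-zero. As $n$ is odd, they lie in the hyperplane of polynomials
$\sum e_jz^j$ with $e_1=ne_n$. The remaining vector
$z^2\phi_0'-nz\phi_0=nz-z^n$ does not.

We may therefore choose $\phi\in Z$ as above and such that \eqref{eq:basis} is
a basis. Its first $n$ vectors lie in $T_\phi W$. The last one is tangent to
the $GL_2$-orbit of $\phi$. Hence $T_\phi W=V_n$, and $W=V_n$ because $\phi$
is a smooth point.
\end{proof}

\section{From the differential equation to the osculating variety}
\label{sec:global}

The two halves of the argument can now be joined.

\begin{maintheorem}
For every $m\ge2$ there is an integer $r_0(m)$ with the following property.
A non-zero binary form $f$ of degree $r>r_0(m)$ satisfies $(f,f)_{2m}=0$ if
and only if it has a root of multiplicity at least $r-m+1$. Moreover, for
$r>r_0(m)$ the scheme $M_m$ is irreducible of dimension $m$ and generically
reduced.
\end{maintheorem}

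\begin{proof}
We saw in Section~\ref{sec:ode} that $T^{m-1}c_r\subseteq M_m$. Take $N$ from
Proposition~\ref{prop:aux}, and let $\mathcal E$ be the corresponding finite
set in Theorem~\ref{thm:rigidity}. Let $r\notin\mathcal E$ be an integer large
enough for Proposition~\ref{prop:aux}. A point
$[f]\in M_m\setminus T^{m-1}c_r$ would give a non-osculating solution of
weight $r$ with $Q(f)=0$ for some non-zero $Q\in R_N$. This contradicts
$r\notin\mathcal E$. Hence the support of $M_m$ is $T^{m-1}c_r$, which is
irreducible of dimension $m$.

It remains to find a smooth point. The tangent space at $z^{m-1}$ to the
affine cone over $M_m$ is spanned by the monomials $z^j$, $j\le r$, with
$d_r(m-1,j)=0$. As a polynomial in $j$, the expression $d_r(m-1,j)$ is monic
of degree $2m$, and its coefficients stay bounded as $r\to\infty$. Its zeros
therefore stay bounded. By Lemma~\ref{lem:indicial}, a given integer $j>m$ is
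a zero for only finitely many $r$. So for large $r$ the tangent space is
$V_m$, and $M_m$ is smooth at $[z^{m-1}]$.
\end{proof}

\section{Reduction modulo a prime}\label{sec:prime}

In this section $r\ge2m$ is an integer and
\[
 \ell=2r-2m+1=2r-n
\]
is prime. Let $K$ be an algebraic closure of $\mathbb F_\ell$. The
denominators in \eqref{eq:beta} lie strictly between $0$ and $\ell$, and
$r\equiv n/2\pmod\ell$. So the equations of $M_m$ have $\ell$-integral
coefficients and, by \eqref{eq:half},
\[
 D_r(f,f)\equiv(f^2)^{(2m)}\pmod\ell .
\]
Up to units, the $2r-4m+1$ equations thus reduce to the coefficients of
$z^{2m},\ldots,z^{\ell-1}$ in $f^2$. Over $K$ they say that
\[
 f^2\in U:=V_n\oplus z^\ell V_n\subset V_{2r}.
\]
The space $U$ is stable under $GL_2(K)$, since it is spanned by the products
of $V_n$ with the $\ell$-th powers of linear forms.

\begin{lemma}\label{lem:lacunary}
Let $f\in V_r$ be a non-zero form over $K$ with $f^2\in U$ and with no root of
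multiplicity greater than $r-m$. Then $r\le4m-4$, and the Jacobian matrix of
the equations has rank $2r-4m+1$ at $f$.
\end{lemma}

\begin{proof}
We may assume that $\deg f=r$. Write
\[
 f^2=CG,\qquad G=z^\ell A+B,
\]
with $A$ and $B$ coprime, $\deg C=c$, $\deg A=n-c$ and $\deg B\le n-c$. If
$c=n$, then $G$ is the $\ell$-th power of a linear polynomial, and $f$ has a
root of multiplicity at least $(\ell+1)/2=r-m+1$. Hence $c<n$. Put
\[
 H=AB'-A'B=AG'-A'G .
\]
Then $\deg H\le2(n-c)-2$. Moreover $H\ne0$, since otherwise $A$ would divide
$A'$, while $0<\deg A<\ell$.

Suppose that $f$, $C$ and $G$ vanish at a point to orders $\nu\ge1$, $\gamma$
and $\mu$, so that $2\nu=\gamma+\mu$. There $H$ vanishes to order at least
$\mu-1$, and so $CH$ vanishes to order at least $2\nu-1\ge\nu$. Thus $f$
divides $CH$, and
\begin{equation}\label{eq:degree}
 r\le2n-c-2\le4m-4 .
\end{equation}

Next we show that $U\to K[z]/(f)$ is surjective. Put $f_0=\gcd(f,G)$. The map
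\[
 V_n\times V_n\longrightarrow V_{2n-c},\qquad
 (A_1,B_1)\longmapsto AB_1-BA_1,
\]
has kernel $V_c\cdot(A,B)$, so it is onto by a dimension count. We have
\[
 A\,(z^\ell A_1+B_1)\equiv AB_1-BA_1\pmod G,
\]
and $A$ is prime to $G$. Since $\deg f_0\le2n-c$ by \eqref{eq:degree}, the
space $U$ maps onto $K[z]/(f_0)$. The kernel of $K[z]/(f)\to K[z]/(f_0)$ is
generated by $G$, and it is isomorphic to $K[z]/(f/f_0)$. From $f^2=CG$ we see
that $f/f_0$ divides $C$. So this kernel is the image of $GV_c$, which is
contained in $U$. Surjectivity follows.

Consequently, $U\cap fV_r$ has dimension $2n+2-r=4m-r$. The kernel of the
Jacobian matrix is $\{g\in V_r:2fg\in U\}$, which has the same dimension. The
rank is therefore $(r+1)-(4m-r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We first prove that if $M_m\setminus T^{m-1}c_r$ is non-empty, then
$r\le4m-4$ and the Jacobian matrix has maximal rank at all its points. This
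set and its degeneracy locus are defined over $\Q$. So it suffices to consider
a point $[f]$ with coefficients in $\overline\Q$.

Extend the $\ell$-adic absolute value to $\overline\Q$, and choose a coordinate
in which all the roots of $f$ are finite. Among the closed discs that contain
more than $r/2$ roots, counted with multiplicity, take one of least radius. By
Lemma~\ref{lem:indicial}, the multiplicities are less than $m\le r/2$. So this
radius is the distance between two distinct roots, and an affine substitution
turns the disc into the unit disc. Rescale $f$ so that it is integral with
non-zero reduction. Fewer than $r/2$ roots reduce to infinity. By minimality,
at most $r/2$ reduce to any finite point. Since $r/2\le r-m$,
Lemma~\ref{lem:lacunary} applies to the reduction. The rank of a matrix cannot
increase under reduction, so the assertion follows.

With Lemma~\ref{lem:trinomial}, this gives the description of
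$M_m\setminus T^{m-1}c_r$ and the formula for $\dim M_m$. The quadrics form a
regular sequence exactly when $\dim M_m=4m-r-1$, that is, when $r\le3m-1$.

Assume that $r\le3m-1$. Then $r+m-1\ge\ell-1$, so $z^{m-1}V_r+U=V_{2r}$ over
$K$. The Jacobian matrix therefore has maximal rank at $z^{m-1}$, first modulo
$\ell$ and then over $\C$. Hence the singular locus of $M_m$ is a proper closed
subset of $T^{m-1}c_r$, and its dimension is at most $m-1$. A complete
intersection is Cohen--Macaulay, and it is connected if its dimension is
positive. By Serre's criteria, $M_m$ is reduced, and it is normal and integral
when $r<3m-1$. If $r=3m-1$, then $T^{m-1}c_r$ is a component. There is another
one exactly when $3m-1\le4m-4$, that is, when $m\ge3$.
\end{proof}

\section{Two complements}\label{sec:complements}

The first complement enlarges the range of \cite[Corollary~6.2]{Massri2026b},
where $r-2m$ is at most about $\sqrt{2m}$. The proof uses the incidence
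argument of that paper. The difference is that the group action lets us work
with the first antidiagonal only.

\begin{proposition}\label{prop:CI}
If $2m\le r\le5m/2$, then $M_m$ is a complete intersection of $2r-4m+1$
quadrics. If $2m\le r<5m/2$, it is normal and integral.
\end{proposition}

\begin{proof}
Put $k=r-2m$, and let $q$ be a non-zero linear combination of the $2k+1$
coefficients of $D_r(f,f)$. These span an irreducible $SL_2$-module. After
translating $q$, we may therefore assume that the constant coefficient of
$D_r(f,f)$ occurs in it. In the monomial basis, the entries of the matrix of
$q$ vanish for $i+j<2m$. For $i+j=2m$ they are non-zero multiples of
$d_r(i,j)=\beta_i(r)\,i!\,j!\ne0$. So $q$ has rank at least $2m+1$, and its
kernel has dimension at most $k$.

The locus $\Sigma\subset V_r$ where the Jacobian matrix fails to have maximal
rank is the union of these kernels over $[q]\in\PP^{2k}$. Thus
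$\dim\Sigma\le3k$. The expected dimension of the affine cone over $M_m$ is
$r-2k$, and a component of larger dimension would lie in $\Sigma$. There is no
such component when $3k\le r-2k$, that is, when $2r\le5m$. If $2r<5m$, then
$3k\le r-2k-2$. The cone is then normal by Serre's criterion, and it is
integral because it is connected.
\end{proof}

The second complement concerns Veronese varieties. For a vector space $E$ of
finite dimension at least two, one has the decomposition into Schur modules
\[
 S^2(S^rE)=\bigoplus_{0\le j\le r/2}S_{(2r-2j,\,2j)}E .
\]
By \cite[Theorem in the Introduction]{Massri2026a}, all the quadrics through
the $(m-1)$-osculating variety cut it out when $r>4m-4$. Restricting to lines,
as is done there, we find that one summand is enough in large degree.

\begin{corollary}\label{cor:veronese}
Suppose that $r>r_0(m)$, or that $r>4m-4$ and $2r-2m+1$ is prime. Let
$0\ne F\in S^rE$. The component of $F\cdot F$ in $S_{(2r-2m,\,2m)}E$ vanishes
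if and only if $F$ is divisible by the $(r-m+1)$-th power of a linear form.
\end{corollary}

\begin{proof}
The decomposition is natural in $E$. An element of $S_{(2r-2m,\,2m)}E$ killed
by all linear maps $E\to\C^2$ is zero, because such elements form a proper
$GL(E)$-submodule. So the component vanishes if and only if the restriction
$f$ of $F$ to every line in $\PP E^*$ satisfies $(f,f)_{2m}=0$. This holds if
$F$ has a linear factor of multiplicity at least $r-m+1$. Conversely, the
multiplicities of the roots on a general line are the exponents of the
irreducible factors of $F$. By Theorem~\ref{thm:main} or
Theorem~\ref{thm:prime}, one of these exponents is at least $r-m+1>r/2$. The
corresponding factor is then linear.
\end{proof}

\end{document}
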